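\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Blowup, exact lifespan and global existence for semilinear wave equations
with time-dependent effective damping\\ and data of arbitrary mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
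{\bf Abstract.}
We study $\pa_t^2u-\Delta u+b(t)\pa_tu=|u|^p$ in $\R^N$ with data $\ep(f,g)$, where $1<p\le 1+\frac2N$ and the damping is effective. Ikeda, Sobajima and Wakasugi proved blowup, and found the order of the lifespan, when a certain mass $M$ of the data is positive. We remove this sign condition. If $b'/b^2\to0$ and $1/b\notin L^1$, then in every dimension nonzero localized data give small data blowup if and only if $M\ge0$. For $M=0$ we determine the lifespan up to a factor $1+o(1)$ in the natural time scale (its logarithm, in the critical case). For $M<0$ small solutions are global if the data decay like $|x|^{-2/(p-1)}$, or like $|x|^{-N}(\log|x|)^{-1-N/2}$ in the critical case. Both decay rates are optimal.
\end{quote}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{dw}
\begin{cases}
\pa_t^2u-\Delta u+b(t)\pa_tu=|u|^p,&(x,t)\in\R^N\times(0,T),\\
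u(x,0)=\ep f(x),\quad \pa_tu(x,0)=\ep g(x),&x\in\R^N,
\end{cases}
\end{equation}
where $N\ge1$, $1<p\le p_F:=1+\frac2N$, $\ep>0$, and $(f,g)\ne(0,0)$ is a pair of real functions in $(H^1\cap L^1)\times(L^2\cap L^1)$. Let $T_\ep$ be the lifespan of the solution in $C([0,T);H^1)\cap C^1([0,T);L^2)$. We always assume
\begin{equation}\label{b}
0<b\in C^1([0,\infty)),\qquad \frac1b\notin L^1(0,\infty),\qquad
b_0:=\limsup_{t\to\infty}\frac{|b'(t)|}{b(t)^2}<1,
\end{equation}
and we put
\begin{gather*}
B(t)=\int_0^t\frac{dr}{b(r)},\qquad
\Phi(t)=\int_t^\infty\exp\Big(-\int_t^rb\Big)dr,\qquad
w_0=f+\Phi(0)g,\qquad M=\int_{\R^N}w_0\,dx,\\
\theta=\frac1{p-1}-\frac N2\ge0,\qquad q=(p-1)\theta\in[0,1),\qquad p_1=1+\frac1{N+1}.
\end{gather*}
We call $M$ the mass of the data.

For $b\equiv1$, the critical role of $p_F$ and the order of $T_\ep$ are known from Li--Zhou \cite{LZ}, Todorova--Yordanov \cite{TY}, Zhang \cite{Zh} and Lai--Zhou \cite{LaZ}, among others. Power-like coefficients were treated by Lin--Nishihara--Zhai \cite{LNZ}, Fujiwara--Ikeda--Wakasugi \cite{FIW} and Ikeda--Inui \cite{II}. Under \eqref{b}, Ikeda--Sobajima--Wakasugi \cite[Theorem 1.1]{ISW} proved for data with one more derivative that $M>0$ implies
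\[
B(T_\ep)\le C\ep^{-1/\theta}\quad(p<p_F),\qquad B(T_\ep)\le\exp(C\ep^{-(p-1)})\quad(p=p_F).
\]
They obtained matching lower bounds for weighted data when $|b'|/b^2$ decays like a power of $t$.

Much less is known when $M\le0$. For $M=0$, $N=1$ and $b\equiv1$, Fujiwara--Georgiev \cite{FG1,FG2} found the order of $T_\ep$ and discovered a transition at $p=3/2$. Their upper bound uses the explicit positive fundamental solution. Torebek \cite{To} found the corresponding orders for the heat equation $u_t-\Delta u=|u|^p$ in all dimensions, with the transition at $p_1$. For negative mass, the heat equation has both global and non-global solutions (Pinsky \cite{Pi}, Fino--Majdoub \cite{FM}), and some special global solutions of \eqref{dw} with $N=1$, $b\equiv 1$ are given in \cite{FG1}.

Our first aim is to decide which data lead to small data blowup for \eqref{dw}. Our second aim is to find the leading term of the lifespan. The relevant decay rate is described by
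\[
\omega(s)=\Big(1+\int_1^sr^{q-1}dr\Big)^{-\frac1{p-1}}\asymp
\begin{cases}s^{-\theta}&\text{if }p<p_F,\\ (1+\log s)^{-N/2}&\text{if }p=p_F\end{cases}\qquad(s\ge1).
\]
We begin with the blowup result, which needs only \eqref{b}.

\begin{theorem}\label{blow}
{\bf (i)} If $M\ge0$, then $T_\ep<\infty$ for every $\ep>0$. If $M=0$ and $|x|^kw_0\in L^1$ for some $k>0$ with $k\ge 2q/p$, then for small $\ep$,
\[
B(T_\ep)\le C\ep^{-p/\theta}\quad(p<p_F),\qquad B(T_\ep)\le\exp(C\ep^{-p(p-1)})\quad(p=p_F).
\]
{\bf (ii)} Suppose that $w_0\ge0$ outside a ball and
\[
\limsup_{R\to\infty}\frac1{\omega(R^2)}\int_{|x|>R}w_0\,dx=\infty.
\]
Then $T_\ep<\infty$ for every $\ep>0$, whatever the sign of $M$.
\end{theorem}

Our first main result is a converse.

\begin{theorem}\label{global}
Assume that $b_0=0$, $M<0$ and
\begin{equation}\label{tail}
\sum_{j\ge k}2^{jN/2}\|(f,\nabla f,g)\|_{L^2(2^j\le|x|<2^{j+1})}=O(\omega(4^k))\qquad(k\to\infty).
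\end{equation}
Then $T_\ep=\infty$ for all sufficiently small $\ep>0$.
\end{theorem}

\begin{remark}
No pointwise sign is imposed on the data. Condition \eqref{tail} holds if $|f|+|\nabla f|+|g|=O(W)$ at infinity, where
\[
W(x)=|x|^{-\frac2{p-1}}\quad(p<p_F),\qquad W(x)=|x|^{-N}(\log|x|)^{-1-\frac N2}\quad(p=p_F).
\]
By Theorem \ref{blow} (ii), the conclusion fails whenever $w_0/W\to+\infty$, however slowly. The power $2/(p-1)$ is familiar from the work of Lee--Ni \cite{LN} on positive solutions of the heat equation. The hypothesis $b_0=0$ cannot be replaced by $b_0<1$; see Remark \ref{r.b}.
\end{remark}

To state the second main result, let $G_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$, $G=G_1$ and $Q_T=\R^N\times(0,T)$, and consider
\begin{equation}\label{limit}
V(s)=V^0(s)+\int_0^se^{(s-r)\Delta}|V(r)|^p\,dr.
\end{equation}
For $p<p_F$ and $V^0(s)=G_s$, let $\tau_0$ be the supremum of those $T$ for which \eqref{limit} has a solution in $L^p(Q_T)$. For $p<p_1$ and $V^0(s)=-\pa_1G_s$, define $\tau_1$ in the same way. These numbers depend only on $N$ and $p$, and they are positive and finite (Section \ref{s.limit}). We use the spaces $H^{0,m}$, $H^{1,m}$ and $X_m=H^{1,m}\times H^{0,m}$, with norms
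\[
\|\phi\|_{0,m}=\|\langle x\rangle^m\phi\|_2,\qquad \|\phi\|_{1,m}^2=\|\phi\|_{0,m}^2+\|\nabla\phi\|_{0,m}^2 .
\]
Let $u^0$ solve the linear equation with data $(f,g)$, and put
\[
J=\int_0^\infty\Phi(t)\|u^0(t)\|_p^p\,dt,\qquad d=\int_{\R^N}x\,w_0(x)\,dx .
\]
The symbol $\sim$ means that the ratio tends to $1$.

\begin{theorem}\label{exact}
Assume that $b_0=0$ and $(f,g)\in X_m$, where either $M>0$ and $m>\frac N2$, or $M=0$ and $m>\frac N2+\frac{2q}p$. Let $\ep\to0$.
\begin{itemize}
\item[\bf (i)] If $M=0$, $p<p_1$ and $d\ne0$, then $B(T_\ep)\sim\tau_1(\ep|d|)^{-1/(\theta-\frac12)}$.
\item[\bf (ii)] In all other cases,
\[
B(T_\ep)\sim\tau_0\,\alpha_\ep^{-1/\theta}\quad(p<p_F),\qquad
\log B(T_\ep)\sim 2\pi N\Big(1+\frac2N\Big)^{N/2}\alpha_\ep^{-2/N}\quad(p=p_F),
\]
where
\[
\alpha_\ep=\begin{cases}
M\ep&\text{if }M>0,\\
\frac2{N+1}\|d\cdot\nabla G\|_p^p\,\ep^p|\log\ep|&\text{if }M=0,\ p=p_1,\ d\ne0,\\
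J\ep^p&\text{if }M=0\text{ and either }p>p_1\text{ or }d=0.
\end{cases}
\]
In the last case $0<J<\infty$.
\end{itemize}
\end{theorem}

Since $p\le p_1$ is equivalent to $2q/p\ge1$, the moment $d$ exists whenever it is needed. The case $M>0$ is included to complete the picture. For $M=0$ the orders of magnitude agree with those in \cite{FG2,To}, where the constants are not determined. Note that $J$ is not determined by the heat flow of $w_0$; indeed $w_0$ may vanish identically.

\begin{corollary}
Let $b_0=0$ and let $f,g$ have compact support. If $M\ge0$, then $T_\ep<\infty$ for all $\ep>0$. If $M<0$, then $T_\ep=\infty$ for all small $\ep$. For $M=0$ and $p=p_F$, put $A_\ep=2\pi Np^{N/2}(J\ep^p)^{-2/N}$. Then
\begin{itemize}
\item[\bf (i)] $(1+\beta)\log T_\ep\sim A_\ep$ if $b(t)=(1+t)^{-\beta}$ with $|\beta|<1$;
\item[\bf (ii)] $\log\log T_\ep\sim A_\ep$ if $b(t)=1+t$;
\item[\bf (iii)] $\log\log\log T_\ep\sim A_\ep$ if $b(t)=(1+t)(1+\log(1+t))$.
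\end{itemize}
\end{corollary}

The multiplier $\Phi$ comes from \cite{LNZ,ISW}. Theorem \ref{blow} uses the test function method \cite{MP,Zh} with the differential inequality of Ikeda--Sobajima \cite{IS}. The other proofs use scaling variables, as in Gallay--Raugel \cite{GR} and Wakasugi \cite{Wa}, and an iteration over intervals $[\lambda,L\lambda]$, as in Bricmont--Kupiainen--Lin \cite{BKL}. Describing a limiting lifespan by singular initial data is a known idea for the heat equation; see Dickstein \cite{Di}.

When $M<0$, the function $-u$ feels an absorption where it is positive and a source where it is negative. For $p=p_F$ it stays near a Gaussian of decreasing mass, as for the purely absorbing equation \cite{HKN}. For $p<p_F$ it leaves the perturbative regime, and \eqref{dw} offers neither a coercive energy nor a comparison principle. The main new ingredient is a set of sign-changing profiles which the rescaled parabolic flow maps into itself with room to spare (Lemma \ref{trap}). This set therefore traps the hyperbolic flow too. The optimal condition \eqref{tail} is reached by feeding the tail of the data into this scheme one dyadic piece at a time.

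Section 2 contains a change of time and the test function inequality, and Section 3 the proof of Theorem \ref{blow}. Section 4 compares \eqref{dw} with the heat equation. Theorems \ref{global} and \ref{exact} are proved in Sections 5 and 6.

\section{Preliminaries}

\subsection{The damping coefficient and a change of time}

By \cite[Lemma 2.2 and its proof]{ISW}, under \eqref{b} the function $\Phi$ is finite and
\[
\Phi'=b\Phi-1,\qquad |b(t)\Phi(t)-1|\le b(t)\Phi(t)\sup_{r\ge t}\frac{|b'(r)|}{b(r)^2}.
\]
Thus $b\Phi\asymp1$, and $b\Phi\to1$ if $b_0=0$. Define
\[
s=s(t)=1+\int_0^t\Phi,\qquad a(s)=\Phi(t)^2,\qquad S_\ep=s(T_\ep).
\]
Then $s(t)\asymp1+B(t)$, and $s(t)/B(t)\to1$ if $b_0=0$. So it suffices to study $S_\ep$. Since $\pa_t=\Phi\pa_s$ and $a'(s)=2\Phi'(t)$, problem \eqref{dw} becomes
\begin{equation}\label{P}
Pu:=(au_s)_s+u_s-\Delta u=|u|^p,\qquad u(1)=\ep f,\quad (u+au_s)(1)=\ep w_0 .
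\end{equation}
From now on the time variable is $s$. For some constant $A$ we have
\begin{equation}\label{a}
|a'(s)|+a(s)/s\le A .
\end{equation}
If $b_0=0$, then moreover
\[
\kappa(s):=\sup_{\sigma\ge s}\big(|a'(\sigma)|+a(\sigma)/\sigma\big)^{1/6}\to0\qquad(s\to\infty).
\]

\subsection{Local solutions and scaling}

Since $N(p-1)/2\le1$, the Gagliardo--Nirenberg and H\"older inequalities give, for $m\ge0$,
\begin{align}
\||\phi|^p\|_{0,pm}&\le C\|\phi\|_{0,m}^{p-1}\|\phi\|_{1,m},\label{GN}\\
\||\phi|^p-|\psi|^p\|_{0,pm}&\le C(\|\phi\|_{1,m}+\|\psi\|_{1,m})^{p-1}\|\phi-\psi\|_{1,m}.\label{Lip}
\end{align}
We use the following standard consequences. Problem \eqref{P} is locally well posed in $X_0$, and the solution continues as long as its $X_0$ norm is bounded. If $(f,g)\in X_m$, then $(u,u_s)\in C([1,S_\ep);X_m)$; this follows from the energy estimate with truncated weights $\rho$ and $\|\rho|u|^p\|_2\le\|u\|_{2p}^{p-1}\|\rho u\|_{2p}$. As $\ep\to0$, we have $S_\ep\to\infty$ and $\ep^{-1}(u,u_s)\to(u^0,u^0_s)$ in $X_m$, uniformly on bounded intervals.

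On bounded time intervals, $\|\nabla^je^{s\Delta}\phi\|_{0,m}\le Cs^{-j/2}\|\phi\|_{0,m}$. Hence $V_s-\Delta V=|V|^p$ is locally well posed in $H^{1,m}$. If $\|V\|_{0,m}\le K$ on a bounded interval $[\lambda,T)$, then \eqref{GN}, Duhamel's formula and the singular Gronwall lemma give
\begin{equation}\label{smooth}
\|V(s)\|_{1,m}\le C(K,T)\min\{\|V(\lambda)\|_{1,m},(s-\lambda)^{-1/2}\},
\end{equation}
and so $V$ continues beyond $T$.

Let $D_\lambda\phi(y)=\lambda^{N/2}\phi(\sqrt\lambda y)$, so that $\lambda D_\lambda|\phi|^p=\lambda^q|D_\lambda\phi|^p$. \emph{Rescaling $u$ by $\lambda$} means passing to $\lambda^\theta D_\lambda u(\lambda\sigma)$. This preserves the equation $Pu=|u|^p$, with $a$ replaced by $a_\lambda(\sigma)=a(\lambda\sigma)/\lambda$. It also preserves \eqref{a}, and $a_\lambda+|a_\lambda'|\le L\kappa(\lambda)^6$ on $[1,L]$. For any function $u$, the corresponding bold letter denotes its state in scaling variables:
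\[
\bu(s)=\big(D_su(s),\sqrt{sa(s)}\,D_su_s(s)\big).
\]
We also put $\bG=(G,0)$ and $\mu[u](s)=\int(u+au_s)\,dx$. If $Pu=F$ in $X_m$ with $m>N/2$, then $\mu[u]'=\int F\,dx$. If $F=0$ and $m>N/2+1$, then $\int x(u+au_s)\,dx$ is conserved as well.

\subsection{Cut-off functions}

For $r_0\in[\frac12,1)$, let $\chi\in C^2([0,\infty))$ equal $1$ on $[0,r_0]$ and $0$ on $[1,\infty)$, with $-\chi'$ a constant multiple of $((r-r_0)(1-r))^{p'}$ in between. Then $|\chi'|+|\chi''|\le C|\chi'|^{1/p}$. Put
\[
\psi_R(x,s)=\chi(|x-x_0|^2/R)\,\chi(s/R).
\]
Unless stated otherwise, $r_0=\frac12$ and $x_0=0$.

\begin{lemma}\label{test}
Let $u$ solve $Pu=|u|^p$ on $[\lambda,S)$, $\lambda>0$, for a coefficient satisfying \eqref{a}; the case $a\equiv0$ is allowed. For $\lambda/r_0\le R<S$ put
\[
I(R)=\int(u+au_s)(x,\lambda)\,\psi_R(x,\lambda)\,dx,\qquad Z(R)=\int_\lambda^S\!\!\int|u|^p\psi_R\,dx\,ds .
\]
Then, with $C=C(N,p,A,r_0)$ and $\lambda/r_0\le R_1<S$,
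\begin{gather}
|I(R)+Z(R)|^p\le CR^{1-q}Z'(R),\label{ode}\\
\inf_{R_1\le R<S}I(R)+Z(R_1)\le C\Big(\int_{R_1}^Sr^{q-1}dr\Big)^{-\frac1{p-1}}.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Since $\pa_s\psi_R=0$ at $s=\lambda$, integration by parts gives
\[
I+Z=\iint u\,\big((a\pa_s\psi_R)_s-\pa_s\psi_R-\Delta\psi_R\big)\,dx\,ds .
\]
By \eqref{a}, the choice of $\chi$ and $\chi\le\chi^{1/p}$, the bracket is at most $CR^{-1}(R\pa_R\psi_R)^{1/p}$ in absolute value. Its support has measure at most $CR^{1+N/2}$, so H\"older's inequality gives \eqref{ode}. If the left side $\delta$ of \eqref{key} is positive, then $H=\delta+Z-Z(R_1)$ satisfies $0<H\le I+Z$ on $[R_1,S)$. Thus $H'\ge C^{-1}R^{q-1}H^p$, and integration gives \eqref{key}.
\end{proof}

\section{Blowup and upper bound of lifespan}

\begin{proof}[Proof of Theorem \ref{blow}]
We use Lemma \ref{test} with $\lambda=1$. Note that $I(R)\to\ep M$ as $R\to\infty$. If $S_\ep=\infty$, the right side of \eqref{key} vanishes, and letting $R_1\to\infty$ gives
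\begin{equation}\label{total}
\int_1^\infty\|u\|_p^p\,ds\le-\ep M
\end{equation}
(compare \cite{FM} for the heat equation). As $u\not\equiv0$, this is impossible when $M\ge0$.

Now let $M=0$ and $|x|^kw_0\in L^1$. Since $u/\ep\to u^0\not\equiv0$, there are $R_0,c>0$ such that $Z(R_0)\ge2c\ep^p$ for small $\ep$. Also $|I(R)|\le C\ep R^{-k/2}\le c\ep^p$ for $R\ge R_1:=C'\ep^{-2(p-1)/k}$. By \eqref{key}, either $S_\ep\le R_1$ or
\[
\int_{R_1}^{S_\ep}r^{q-1}dr\le C\ep^{-p(p-1)}.
\]
Both $R_1^q$ and $\log R_1$ are $O(\ep^{-p(p-1)})$, so (i) follows.

For (ii), suppose that $S_\ep=\infty$. The function $I$ is nondecreasing on some interval $[R_1,\infty)$. There $H=I+Z$ satisfies $H'\ge C^{-1}R^{q-1}|H|^p$, and $H\le H(\infty)\le0$ by \eqref{total}. Integration gives $|H(R)|\le C\omega(R)$ for $R\ge2R_1$. Hence
\[
\ep\int_{|x|^2>R}w_0\,dx\le I(\infty)-I(R)\le H(\infty)-H(R)\le C\omega(R)
\]
for large $R$, contrary to the assumption.
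\end{proof}

\begin{remark}\label{r.b}
Let $N=1$, $p\le2$ and $b=2/(1+t)$, so that $b_0=\frac12$ and $\Phi=1+t$. Take $f,g\in C_c^\infty$ with $M<0$ and $\max f>\|w_0\|_1$. The function $(1+t)u$ solves a wave equation with a nonnegative source and data $\ep(f,w_0)$. By d'Alembert's formula, $(1+t)u\ge c\ep$ when $t$ is large and $x-t$ lies in a suitable fixed interval. A global solution would thus have $\int\Phi\|u\|_p^p\,dt=\infty$, contradicting \eqref{total}. So Theorem \ref{global} fails for this $b$.
\end{remark}

\section{Approximation by the heat equation}

From here on $b_0=0$. The energy identities below are justified by the usual approximation of the data and the weights.

\subsection{Estimates on one time scale}

\begin{lemma}\label{energy}
Let $1\le\lambda\le s\le\Lambda$, $m\ge0$ and $\rho=\langle x/\sqrt\Lambda\rangle^m$. Let $Pu=F$ for a coefficient, positive or identically zero, with $|a'|+a/s\le\frac16$. Then $\cE=\|\rho u\|_2^2+s\|\rho\nabla u\|_2^2+sa\|\rho u_s\|_2^2$ satisfies
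\[
\cE(s)+\int_\lambda^s\sigma\|\rho u_s\|_2^2\,d\sigma\le C\cE(\lambda)+C\Lambda\int_\lambda^s\|\rho F\|_2^2\,d\sigma
\]
with $C=C(m)$. The same holds for the coefficient in \eqref{P}, with $C=C(m,b)$.
\end{lemma}

\begin{proof}
Put $\cE_0=\|\rho u\|_2^2+2a(\rho u,\rho u_s)$ and $\cE_1=\|\rho\nabla u\|_2^2+a\|\rho u_s\|_2^2$. Multiply the equation by $2\rho^2u$ and by $2\rho^2u_s$. Using $|\nabla\rho|\le m\Lambda^{-1/2}\rho$ and $2u_s(au_s)_s=(au_s^2)_s+a'u_s^2$, we get
\begin{align*}
\cE_0'+\|\rho\nabla u\|_2^2&\le2a\|\rho u_s\|_2^2+C\Lambda^{-1}\|\rho u\|_2^2+\Lambda\|\rho F\|_2^2,\\
\cE_1'+\|\rho u_s\|_2^2&\le C\Lambda^{-1}\|\rho\nabla u\|_2^2+C\|\rho F\|_2^2 .
\end{align*}
Since $a\le s/6$, we have $\cE_0+s\cE_1\asymp\cE$ and
\[
(\cE_0+s\cE_1)'+\tfrac s2\|\rho u_s\|_2^2\le C\Lambda^{-1}\cE+C\Lambda\|\rho F\|_2^2 .
\]
Gronwall's lemma gives the estimate. The coefficient in \eqref{P} satisfies the smallness condition outside a fixed compact interval. On that interval $a\asymp1$ and the ordinary energy estimate applies.
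\end{proof}

\begin{lemma}\label{linear}
Fix $m\ge0$ and $L\ge2$. Let $a+|a'|\le\delta\le\frac16$ on $[1,L]$. Suppose that on $[1,L']\subset[1,L]$ we have $Pu=F$, $h_s-\Delta h=F$ and $h(1)=u(1)$. Put $K=\|(u,\sqrt a\,u_s)(1)\|_{X_m}+\sup\|F\|_{0,m}$. Then
\begin{equation}\label{low}
\sup_{[1,L']}\|u-h\|_{0,m}^2+\int_1^{L'}\big(\|u-h\|_{1,m}^2+a\|u_s\|_{0,m}^2\big)ds\le C\delta K^2 .
\end{equation}
If $L'=L$, then also
\begin{equation}\label{high}
\|(u-h,\sqrt a\,u_s)(L)\|_{X_m}\le C\delta^{1/6}K .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\langle x\rangle^m$ and $z=u-h$. By Lemma \ref{energy}, $a\|\rho u_s\|_2^2$ and $\int(\|\rho u_s\|_2^2+\|\rho h_s\|_2^2)\,ds$ are at most $CK^2$. Multiplying $(au_s)_s+z_s-\Delta z=0$ by $2\rho^2z$ gives
\[
\big(\|\rho z\|_2^2+2a(\rho u_s,\rho z)\big)'+\|\rho\nabla z\|_2^2\le2a(\rho u_s,\rho z_s)+C\|\rho z\|_2^2 .
\]
The first term on the right has integral at most $C\delta K^2$, and $2a|(\rho u_s,\rho z)|\le\frac12\|\rho z\|_2^2+C\delta K^2$. Since $z(1)=0$, \eqref{low} follows.

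Duhamel's formula and the bound $\|\nabla^j(e^{(r+\nu)\Delta}-e^{r\Delta})\phi\|_{0,m}\le Cr^{-j/2}\min\{1,\nu/r\}\|\phi\|_{0,m}$ give
\[
\|\nabla^j(h(s)-h(s'))\|_{0,m}\le CK|s-s'|^{\frac34-\frac j2}\qquad(j=0,1;\ s,s'\in[\tfrac32,L]).
\]
Let $\nu=\delta^{2/3}<\frac12$, and let $\phi$ be the time average of $h$ over $[L-\nu,L]$. Then $\|h-\phi\|_{1,m}\le CK\nu^{1/4}$ on this interval. Averaging $\Delta h=h_s-F$ gives $\|\Delta\phi\|_{0,m}\le CK\nu^{-1/4}$. By \eqref{low}, there is $s_1\in[L-\nu,L]$ with $\|(z,\sqrt a\,u_s)(s_1)\|_{X_m}^2\le CK^2\delta/\nu$. Apply Lemma \ref{energy} on $[s_1,L]$ to $P(u-\phi)=F+\Delta\phi$. We obtain
\[
\|(u-\phi,\sqrt a\,u_s)(L)\|_{X_m}^2\le CK^2(\delta/\nu+\nu^{1/2})\le CK^2\delta^{1/3},
\]
and \eqref{high} follows.
\end{proof}

\begin{lemma}\label{step}
Fix $m\ge0$, $L\ge2$ and $K>0$. The following holds for sufficiently small $\delta$. Let $a+|a'|\le\delta$ on $[1,L]$, and let $V$ solve $V_s-\Delta V=|V|^p$ with $\|V\|_{1,m}\le K$ on $[1,L]$. Let $v$ solve $Pv=|v+\zeta|^p+E$ in $X_m$ on $[1,L']\subset[1,L]$, where
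\[
\|(v,\sqrt a\,v_s)(1)\|_{X_m}\le K,\qquad \|v(1)-V(1)\|_{0,m}+\|\zeta(s)\|_{1,m/p}+\|E(s)\|_{0,m}\le\delta .
\]
Then $\|(v,\sqrt a\,v_s)\|_{X_m}\le C$ and $\|v-V\|_{0,m}\le C\delta^{1/2}$ on $[1,L']$. If $L'=L$, then $\|(v-V,\sqrt a\,v_s)(L)\|_{X_m}\le C\delta^{1/6}$. Here $C=C(N,p,m,L,K)$.
\end{lemma}

\begin{proof}
Put $F=Pv$ and work on an interval where $\|v\|_{0,m}\le K+1$. By \eqref{GN}, $\|F\|_{0,m}\le C(1+\|v\|_{1,m})$. Lemma \ref{energy} and Gronwall's lemma therefore bound $(v,\sqrt a\,v_s)$ in $X_m$ and $F$ in $H^{0,m}$. Let $h$ be as in Lemma \ref{linear} and put $z=h-V$. Then $z_s-\Delta z=F-|V|^p$, and by \eqref{Lip},
\[
\|F-|V|^p\|_{0,m}\le C(\|z\|_{1,m}+\|v-h\|_{1,m}+\delta).
\]
Multiplying by $\langle x\rangle^{2m}z$ and using \eqref{low}, we get $\sup\|z\|_{0,m}^2+\int\|z\|_{1,m}^2\,ds\le C\delta$. Thus $\|v-V\|_{0,m}\le C\delta^{1/2}$, and by continuity the interval is all of $[1,L']$. Finally $\int\|F-|V|^p\|_{0,m}^2\,ds\le C\delta$. The smoothing of $z(1)$ and Lemma \ref{energy} with $a\equiv0$ give $\|z(L)\|_{1,m}\le C\delta^{1/2}$. Together with \eqref{high}, this proves the last claim.
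\end{proof}

\subsection{Estimates over many time scales}

In this subsection $\gamma:=m-N/2>0$. For $L\ge2$ put
\[
\cR_L\phi=D_Le^{(L-1)\Delta}\phi=G_{1-1/L}*D_L\phi .
\]
The next lemma is of a well-known type; compare \cite[Appendix A]{GW}.

\begin{lemma}\label{heat}
{\bf (i)} Let $\phi^{\rm in}$ and $\phi^{\rm out}$ be the parts of $\phi$ in $|x|\le\sqrt L$ and $|x|>\sqrt L$. Then
\[
|\cR_L\phi^{\rm in}|\le C_L\|\phi\|_{0,m}\,G,\qquad \|\cR_L\phi^{\rm out}\|_{1,m}\le C_0L^{-\gamma/2}\|\phi\|_{0,m}.
\]
{\bf (ii)} Let $k\in\{0,1\}$, $k<\gamma$ and $0<2\beta<\min\{\gamma,k+1\}$. If the moments of $\phi$ of order at most $k$ vanish, then $\|\cR_L\phi\|_{1,m}\le CL^{-\beta}\|\phi\|_{0,m}$.

The constants $C_0$ and $C$ do not depend on $L$.
\end{lemma}

\begin{proof}
For (i), use $G_{1-1/L}(y-z)\le C_LG(y)$ for $|z|\le1$, and $\|D_L\phi^{\rm out}\|_{0,m}\le CL^{-\gamma/2}\|\phi\|_{0,m}$. For (ii), expand the kernel in $\cR_L\phi^{\rm in}(y)=\int G_{1-1/L}(y-x/\sqrt L)\phi^{\rm in}(x)\,dx$ to order $k$ in $x/\sqrt L$. The remainder contributes at most $C\int|x/\sqrt L|^{2\beta}|\phi|\,dx\le CL^{-\beta}\|\phi\|_{0,m}$. The moments of $\phi^{\rm in}$ are minus those of $\phi^{\rm out}$. Hence the Taylor polynomial contributes at most $C\int|x/\sqrt L|^k|\phi^{\rm out}|\,dx\le CL^{-\gamma/2}\|\phi\|_{0,m}$.
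\end{proof}

\begin{lemma}\label{long}
{\bf (i)} Let $0<2\beta<\min\{\gamma,1\}$ and $Pu=F$ in $X_m$. Put
\[
r(s)=\|\bu(s)-\mu[u](s)\bG\|_{X_m},\qquad \Gamma(s)=s\|D_sF(s)\|_{0,m}+\kappa(s)|\mu[u](s)| .
\]
Then for $1\le\lambda\le s$,
\begin{equation}\label{r}
s^\beta r(s)\le C\lambda^\beta r(\lambda)+C\sup_{\lambda\le\sigma\le s}\sigma^\beta\Gamma(\sigma).
\end{equation}
{\bf (ii)} If $(f,g)\in X_m$, $M=0$ and $1<2\beta<\min\{\gamma,2\}$, then as $s\to\infty$,
\[
\|\bu^0(s)+s^{-1/2}(d\cdot\nabla G,0)\|_{X_m}=O(s^{-\beta})+|d|\,o(s^{-1/2}).
\]
\end{lemma}

\begin{proof}
(i) Write $\mu=\mu[u]$. On $[\lambda,L\lambda]$ put $z=u-\mu(\lambda)G_s$. We have $PG_s=(a\pa_sG_s)_s$, so $s\|D_sPG_s\|_{0,m}\le C\kappa(\lambda)$. The state of $G_s$ is $\bG+O(\kappa(\lambda))$, and $|\mu(s)-\mu(\lambda)|\le C_L\sup_{[\lambda,s]}\Gamma$. Lemma \ref{energy} applied to $z$ gives
\begin{equation}\label{crude}
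r(s)\le C_L\big(r(\lambda)+\sup\nolimits_{[\lambda,s]}\Gamma\big)\qquad(\lambda\le s\le L\lambda).
\end{equation}
Let $\phi=D_\lambda z(\lambda)$. For large $\lambda$, rescaling and \eqref{high} give
\[
r(L\lambda)\le\|\cR_L\phi\|_{1,m}+C_L\kappa(\lambda)r(\lambda)+C_L\sup\nolimits_{[\lambda,L\lambda]}\Gamma .
\]
Moreover $\|\phi\|_{0,m}\le r(\lambda)$ and $|\int\phi|=|\int au_s(\lambda)|\le C\kappa(\lambda)r(\lambda)$. Apply Lemma \ref{heat} (ii) to $\phi-(\int\phi)G$ with an exponent $\beta'>\beta$. This yields $\|\cR_L\phi\|_{1,m}\le C(L^{-\beta'}+\kappa(\lambda))r(\lambda)$. Choosing first $L$ and then $\lambda_0$ large, we obtain
\[
r(L\lambda)\le\tfrac12L^{-\beta}r(\lambda)+C\sup\nolimits_{[\lambda,L\lambda]}\Gamma\qquad(\lambda\ge\lambda_0).
\]
Iterate this inequality, using \eqref{crude} for the boundedly many steps below $\lambda_0$ and for the last incomplete step. This proves \eqref{r}.

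(ii) Repeat the argument with $z=u^0+d\cdot\nabla G_s$, with $r$ the norm in the statement, and with $\Gamma(s)=|d|\kappa(s)s^{-1/2}$. By the two conservation laws, the moments of $\phi$ of order $0$ and $1$ are $O(\kappa(\lambda)r(\lambda))$. After subtracting a combination of $G$ and the $\pa_jG$ of this size, we can use Lemma \ref{heat} (ii) with $k=1$. So \eqref{r} holds again, and the claim follows because $\beta>\frac12$ and $\kappa\to0$.
\end{proof}

The last lemma of this section says that a Gaussian shape persists, for either sign of the mass, as long as the nonlinearity is weak.

\begin{lemma}\label{gauss}
There are $\eta_1,C_1>0$ such that the following holds for $0<\eta\le\eta_1$. On $[\lambda,s_1]$, let $Pv=|v+\zeta|^p+E$ in $X_m$, and let $\mu$ satisfy $\mu'=\|v+\zeta\|_p^p$ and $\mu(\lambda)\ne0$. Put
\[
\xi(s)=\|D_s\zeta\|_{1,m/p}+s\|D_sE\|_{0,m}+|\mu-\mu[v]| .
\]
Assume that
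\begin{gather}
\kappa(\lambda)\le\eta,\qquad \|\bv(\lambda)-\mu(\lambda)\bG\|_{X_m}\le\eta|\mu(\lambda)|,\label{g1}\\
s^q|\mu|^{p-1}\le\eta,\qquad \xi\le\eta|\mu|\qquad\text{on }[\lambda,s_1].\label{g2}
\end{gather}
Then $\mu$ does not vanish on $[\lambda,s_1]$, and there
\[
\|\bv-\mu\bG\|_{X_m}\le C_1\eta|\mu|,\qquad 0\le\mu'\le C_1s^{q-1}|\mu|^p .
\]
\end{lemma}

\begin{proof}
As long as $\|\bv-\mu\bG\|_{X_m}\le|\mu|$, \eqref{GN} gives
\[
s\mu'\le Cs\|D_s|v+\zeta|^p\|_{0,m}\le Cs^q|\mu|^p\le C\eta|\mu| .
\]
Fix $\beta$ as in Lemma \ref{long} (i). For small $\eta_1$, the function $\mu$ cannot vanish and $s^\beta|\mu|$ is nondecreasing. For $v$ we have $\Gamma\le C\eta|\mu|$, so \eqref{r} gives $\|\bv-\mu\bG\|_{X_m}\le C\eta|\mu|\le\frac12|\mu|$. A continuity argument completes the proof.
\end{proof}

\section{Global existence for negative mass}

Throughout this section we fix $m$ with
\[
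\frac mp<\frac N2+2\theta<m .
\]
In particular $\gamma=m-N/2>2\theta$.

\subsection{A trapping set for the heat equation}

\begin{lemma}\label{trap}
Let $p<p_F$. There are $L\ge2$, $\eta_0,c_*\in(0,1)$ and $K'\ge K\ge1+\|G\|_{1,m}$ with the following property. Let $0<c\le c_*$, and let $\phi\in H^{1,m}$ satisfy
\begin{equation}\label{set}
\|\phi\|_{0,m}\le K,\qquad \|(cG-\phi)_+\|_{0,m}\le\eta_0c .
\end{equation}
Then the solution of $h_s-\Delta h=-|h|^p$, $h(1)=\phi$, exists on $[1,L]$ and satisfies $\|h\|_{1,m}\le K'\|\phi\|_{1,m}$ there. Moreover $\phi^*=L^\theta D_Lh(L)$ satisfies
\[
\|\phi^*\|_{0,m}\le\tfrac12K,\qquad \|(cG-\phi^*)_+\|_{0,m}\le\tfrac12\eta_0c,\qquad \|\phi^*\|_{1,m}\le K'.
\]
\end{lemma}

\begin{proof}
Fix $L$ with $L^\theta\ge4$ and $C_0L^{\theta-\gamma/2}\le\frac18$. Below, $C_L$ is independent of $K$, $c$ and $\eta_0$.

\emph{Lower bound.} Let $\alpha'=-\alpha^p$ and $\alpha(1)=c$. Choose $c_*$ so small that $\alpha(L)\ge c/2$. Since $G_s\le1$ for $s\ge1$, the function $\underline h=\alpha G_s$ satisfies
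\[
\underline h_s-\Delta\underline h\le-\underline h^p,\qquad L^\theta D_L\underline h(L)\ge2cG .
\]
Put $z=(\underline h-h)_+$. Where $0\le h<\underline h$ we have $|h|^p-\underline h^p\le0$, and where $h<0$ we have $|h|\le z$. Kato's inequality therefore gives $z_s-\Delta z\le z^p$. By \eqref{GN},
\[
\frac d{ds}\|z\|_{0,m}^2+\|\nabla z\|_{0,m}^2\le C\|z\|_{0,m}^2+C\|z\|_{0,m}^p\|z\|_{1,m}.
\]
For small $\eta_0$ it follows that $\sup\|z\|_{0,m}^2+\int\|z\|_{1,m}^2\,ds\le C_L(\eta_0c)^2$ on the part of $[1,L]$ where $h$ exists. Since $-z\le h\le e^{(s-1)\Delta}\phi$, we get $\|h\|_{0,m}\le C_LK$. Now \eqref{smooth} gives existence on $[1,L]$ and both $H^{1,m}$ bounds, with $K'$ depending on $K$ and $L$.

By \eqref{GN} again, $\int_1^L\|z^p\|_{0,m}\,ds\le C_L(\eta_0c)^p$. Duhamel's inequality for $z$ and Lemma \ref{heat} (i) give
\[
L^\theta D_Lz(L)\le C_L\eta_0c\,G+r,\qquad r\ge0,\quad \|r\|_{0,m}\le\tfrac18\eta_0c+C_L(\eta_0c)^p .
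\]
Choose $\eta_0$ with $C_L\eta_0\le1$ and $C_L\eta_0^{p-1}\le\frac38$. Then $2cG-\phi^*\le cG+r$. Hence $(cG-\phi^*)_+\le r$, and $\|r\|_{0,m}\le\frac12\eta_0c$.

\emph{Upper bound.} Let $y(s)=((p-1)(s-1))^{-1/(p-1)}$, so that $y'=-y^p$. The norm $\|(h-y)_+\|_2$ is nonincreasing and tends to $0$ as $s\downarrow1$. Thus $h\le y$ and $\phi^*\le C_L$. On the other hand, Lemma \ref{heat} (i) gives
\[
\phi^*\le L^\theta\cR_L\phi\le C_LKG+r',\qquad r'\ge0,\quad\|r'\|_{0,m}\le K/8 .
\]
Therefore $\phi^*_+\le\min\{C_L,C_LKG\}+r'\le C_L(KG)^{1/2}+r'$. The negative part of $\phi^*$ is at most $r$. So $\|\phi^*\|_{0,m}\le C_LK^{1/2}+K/8+1\le K/2$ if $K$ is large.
\end{proof}

\subsection{Separation of the tail}

Let $(\varphi_j)_{j\ge0}$ be a smooth dyadic partition of unity, with $\varphi_0$ supported in $|x|\le2$ and $\varphi_j$ in $2^{j-1}\le|x|\le2^{j+1}$. Let $u_j$ be the linear solution with the data $(\varphi_jf,\varphi_jg)$. Put $\Lambda_j=4^{j+1}$, $\chi_j(s)=\chi(s/\Lambda_j)$ and
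\[
\zeta=\ep\sum_{j\ge0}\chi_ju_j,\qquad v=u-\zeta,\qquad E=-P\zeta,\qquad \mu(s)=\ep M+\int_1^s\|u\|_p^p\,d\sigma .
\]

\begin{lemma}\label{split}
Assume \eqref{tail}. Then $(\zeta,\zeta_s)\in C([1,\infty);X_{m/p})$, and $v$ solves $Pv=|v+\zeta|^p+E$ in $X_m$ on $[1,S_\ep)$ with zero data. The function $\xi$ of Lemma \ref{gauss} satisfies $\xi(s)\le C\ep\,\omega(s)$.
\end{lemma}

\begin{proof}
Put $n_j=2^{jN/2}\|(\varphi_jf,\varphi_jg)\|_{X_0}$. By \eqref{tail},
\[
\sum_{\Lambda_j\ge s}n_j\le C\omega(s),\qquad n_j\le C(s/\Lambda_j)^\theta\omega(s)\quad(1\le s\le\Lambda_j).
\]
Use Lemma \ref{energy} with $\Lambda=\Lambda_j$, together with $\langle x/\sqrt s\rangle\le(\Lambda_j/s)^{1/2}\langle x/\sqrt{\Lambda_j}\rangle$. For every $k\ge0$ this gives
\begin{equation}\label{uj}
\|\bu_j(s)\|_{X_k}\le C_k(\Lambda_j/s)^{\frac k2-\frac N4}n_j\qquad(1\le s\le\Lambda_j).
\end{equation}
For $k=m/p$ the exponent is smaller than $\theta$. So the series for $\zeta$ converges in $X_{m/p}$, and $\|D_s\zeta\|_{1,m/p}\le C\ep\omega(s)$. Next,
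\[
E=-\ep\sum_j\big\{((a\chi_j')'+\chi_j')u_j+2a\chi_j'\pa_su_j\big\},
\]
and only an index with $\Lambda_j/2\le s\le\Lambda_j$ contributes. By \eqref{a} and \eqref{uj} with $k=m$, we get $s\|D_sE\|_{0,m}\le C\ep\omega(s)$.

All the $\chi_j$ equal $1$ near $s=1$. Hence $v$ has zero data and $(f,g)\in X_{m/p}$. By \eqref{Lip}, $|u|^p$ is continuous with values in $H^{0,m}$, so $v$ is a solution in $X_m$. Finally, let $M_j=\int\varphi_jw_0$. Then $\sum M_j=M$ and $|M_j|\le Cn_j$. Integrating $\mu[v]'=\mu'-\ep\sum_j\mu[\chi_ju_j]'$ gives
\[
\mu-\mu[v]=\ep\sum_j\Big(\chi_jM_j+a\chi_j'\int u_j\,dx\Big)=O\Big(\ep\sum_{\Lambda_j\ge s}n_j\Big)=O(\ep\omega(s)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{global}}

Fix $\eta\in(0,\eta_1]$. If $p<p_F$, we also require $C_1\eta\le\eta_0$ and $c:=\eta^{1/(p-1)}\le c_*$. By Lemma \ref{split}, it suffices to bound $\bv$ in $X_m$.

\emph{Step 1: the Gaussian stage.} For fixed $\lambda$ and $\ep\to0$, we have $\||u|^p\|_{0,m}=O(\ep^p)$ and $\mu=\ep M+O(\ep^p)$ on $[1,\lambda]$. Lemmas \ref{long} (i) and \ref{split} give
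\[
\limsup_{\ep\to0}\ep^{-1}\|\bv(\lambda)-\mu(\lambda)\bG\|_{X_m}\le C\sup_{1\le\sigma\le\lambda}(\sigma/\lambda)^\beta(\omega(\sigma)+\kappa(\sigma)).
\]
The right side tends to $0$ as $\lambda\to\infty$. Fix $\lambda$ large and then take $\ep$ small. Then $\mu(\lambda)\le\ep M/2$, \eqref{g1} holds, and \eqref{g2} holds strictly at $s=\lambda$.

As long as \eqref{g2} holds, Lemma \ref{gauss} bounds $\bv$ and gives $\ep M\le\mu<0$ and $(|\mu|^{1-p})'\le Cs^{q-1}$. Hence $|\mu(s)|\ge C^{-1}\min\{\ep,\omega(s)\}$, with $C$ independent of $\lambda$ and $\ep$. For $\lambda$ large and $\ep$ small this gives
\[
\xi/|\mu|\le C(\omega(\lambda)+\ep)\le\eta/2 .
\]
Thus either $S_\ep=\infty$, or there is a first time $s_1\in(\lambda,S_\ep)$ with $s_1^q|\mu(s_1)|^{p-1}=\eta$. If $p=p_F$, then $q=0$ and the second alternative is impossible, because $|\mu|\le\ep|M|$. This proves the theorem in the critical case.

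\emph{Step 2: the nonlinear stage.} Let $p<p_F$ and suppose that $s_1$ exists. Then $s_1^\theta|\mu(s_1)|=c$, so $s_1\to\infty$ as $\ep\to0$. Define
\[
\mathcal K=\big\{(\phi,\psi)\in X_m\;;\;\phi\text{ satisfies \eqref{set}},\ \|(\phi,\psi)\|_{X_m}\le K'+1\big\}.
\]
Lemma \ref{gauss} gives $\|s_1^\theta\bv(s_1)+c\bG\|_{X_m}\le\eta_0c$. Hence $-s_1^\theta\bv(s_1)\in\mathcal K$.

Put $s_n=L^{n-1}s_1$. Suppose that $s_n<S_\ep$ and $-s_n^\theta\bv(s_n)=(\phi,\psi)\in\mathcal K$, and rescale by $s_n$. On $[1,L]$, the rescaled $\zeta$ and $E$ have norms at most $C\ep s_n^\theta\omega(s_n)\le C\ep$ in $H^{1,m/p}$ and $H^{0,m}$, respectively. Let $h$ be as in Lemma \ref{trap}. Then Lemma \ref{step} applies with $V=-h$ and $\delta=C(\ep+\kappa(s_1)^6)$, and its constants do not depend on $n$ or $\ep$. It shows that $s_{n+1}<S_\ep$ and
\[
\|s_{n+1}^\theta\bv(s_{n+1})+(\phi^*,0)\|_{X_m}\le C\delta^{1/6}\le\tfrac12\eta_0c ,
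\]
provided $\ep$ is small, independently of $n$. By Lemma \ref{trap}, $-s_{n+1}^\theta\bv(s_{n+1})\in\mathcal K$. Induction gives $S_\ep=\infty$. \qed

\section{Exact asymptotics of lifespan}

In this section $(f,g)\in X_m$ with $m>N/2$, and $\gamma=m-N/2$.

\subsection{Convergence to the limit problem}\label{s.limit}

Let $V^0=G_s$ with $p<p_F$, or $V^0=-\pa_1G_s$ with $p<p_1$. Let $\tau$ be $\tau_0$ or $\tau_1$ accordingly. Since $\|G_s\|_p^p=Cs^{q-1}$ and $\|\pa_1G_s\|_p^p=Cs^{q-1-p/2}$, we have $V^0\in L^p(Q_T)$. By Young's inequality, the Duhamel operator maps $L^1(Q_T)$ to $L^p(Q_T)$ with norm at most $CT^{q/p}$. The contraction principle on short intervals shows that $\tau>0$ and that solutions of \eqref{limit} in $L^p(Q_T)$ are unique.

\begin{proposition}\label{conv}
Let $\Lambda=\Lambda_\ep\to\infty$. Suppose that there are $\sigma_0,\nu,C>0$ such that $S_\ep>\sigma_0\Lambda$ for small $\ep$ and, for every $\sigma_1\in(0,\sigma_0]$,
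\begin{equation}\label{start}
\limsup_{\ep\to0}\ \sup_{\sigma_1/2\le\sigma\le\sigma_1}\|\Lambda^\theta\bu(\sigma\Lambda)-(D_\sigma V^0(\sigma),0)\|_{X_m}\le C\sigma_1^\nu .
\end{equation}
Then $\tau<\infty$ and $S_\ep\sim\tau\Lambda$.
\end{proposition}

\begin{proof}
Let $\tilde u$ be $u$ rescaled by $\Lambda$. Its coefficient satisfies $a_\Lambda+|a_\Lambda'|\to0$ locally uniformly on $(0,\infty)$.

\emph{Step 1: identification of the limit.} On compact subintervals of $(0,\sigma_0]$, $\tilde u$ is bounded in $L^\infty H^{1,m}$. By Lemma \ref{energy}, $\tilde u_\sigma$ is bounded in $L^2L^2$ there. Since $H^{1,m}\subset L^2$ is compact, every sequence $\ep\to0$ has a subsequence along which $\tilde u\to V$ in $C_{\rm loc}((0,\sigma_0];L^2)$. The bound in $L^{2p}$ allows us to pass to the limit in the equation. Thus $V_\sigma-\Delta V=|V|^p$, and $V\in C((0,\sigma_0];H^{1,m})$ by Duhamel's formula. By \eqref{start}, $\|D_\sigma(V-V^0)\|_{1,m}\le C\sigma^\nu$. Hence $V\in L^p(Q_{\sigma_0})$, and $\|V-V^0\|_1\to0$ as $\sigma\to0$. So $V$ is the solution of \eqref{limit}, and the whole family converges.

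\emph{Step 2: blowup of $V$.} Extend $V$ to the maximal $H^{1,m}$ solution, defined on $(0,\tau')$. Clearly $\tau'\le\tau$. Since $\int V(\sigma_0)\,dx\ge\iint_{Q_{\sigma_0}}|V|^p>0$, \eqref{key} with $a\equiv0$ gives $\tau'<\infty$. We claim that
\begin{equation}\label{complete}
\sup_{x_0}\int_{\sigma_0}^{\tau'}\!\!\int_{|x-x_0|^2<\tau'}|V|^p\,dx\,d\sigma=\infty .
\end{equation}
Suppose not. For a unit cube $Q$ and $s\le\tau'$ we have $e^{s\Delta}1_Q\le Ce^{-{\rm dist}(x,Q)}$. Duhamel's formula then bounds $\|V(\sigma)\|_{L^1(Q)}$ uniformly in $Q$ and $\sigma\in[\sigma_0,\tau')$. With $k=2Np/(N+2)<2$, the Gagliardo--Nirenberg inequality gives
\[
\int_Q|V|^{p+1}\le C\|V\|_{H^1(Q)}^k\|V\|_{L^1(Q)}^{p+1-k}\le C\|V\|_{H^1(Q)}^k\|V\|_{L^2(Q)}^{2-k}.
\]
Use Young's inequality and sum over a tiling by cubes. We obtain
\[
\int\langle x\rangle^{2m}|V|^{p+1}dx\le\tfrac14\|\nabla V\|_{0,m}^2+C\|V\|_{0,m}^2 .
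\]
The weighted energy estimate now bounds $\|V\|_{0,m}$ up to $\tau'$. By \eqref{smooth}, this contradicts maximality. So \eqref{complete} holds, and in particular $\tau'=\tau$.

\emph{Step 3: the lifespan.} For $\sigma_0\le T<\tau$, apply Lemma \ref{step} on $[\sigma_0/2,T]$, after a fixed rescaling, with weight exponent $0$ and $\zeta=E=0$. It shows that $S_\ep>T\Lambda$ for small $\ep$ and that $\tilde u\to V$ in $C([\sigma_0,T];L^2)$. Hence $\liminf S_\ep/\Lambda\ge\tau$.

Suppose that $S_\ep/\Lambda\ge T'>\tau$ along a sequence. Apply \eqref{key} to $\tilde u$ with $\lambda=\sigma_0$, a fixed $R_1\in(\tau,\min\{T',2\tau\})$ and $r_0=\tau/R_1$. By \eqref{start}, $I$ is bounded uniformly in $x_0$ and $\ep$. Therefore
\[
\int_{\sigma_0}^{\tau}\!\int_{|x-x_0|^2<\tau}|\tilde u|^p\,dx\,d\sigma\le Z(R_1)\le C .
\]
By Fatou's lemma this contradicts \eqref{complete}.
\end{proof}

\begin{proposition}\label{mass}
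Suppose that $\lambda=\lambda_\ep\to\infty$, $\lambda<S_\ep$, and that $\alpha=\mu[u](\lambda)>0$ satisfies
\[
\alpha=o(\omega(\lambda)),\qquad \|\bu(\lambda)-\alpha\bG\|_{X_m}=o(\alpha).
\]
Then $S_\ep\sim\tau_0\alpha^{-1/\theta}$ if $p<p_F$, and $\log S_\ep\sim2\pi Np^{N/2}\alpha^{-2/N}$ if $p=p_F$.
\end{proposition}

\begin{proof}
We use Lemma \ref{gauss} with $v=u$, $\zeta=E=0$ and $\mu=\mu[u]$. For each fixed $\eta$, \eqref{g1} holds when $\ep$ is small.

Let $p<p_F$ and $\Lambda=\alpha^{-1/\theta}$, so that $\lambda=o(\Lambda)$. Take $\eta=\eta_1$ and integrate $\mu'\le C_1s^{q-1}\mu^p$. By continuity there is $\sigma_0>0$ such that $S_\ep>\sigma_0\Lambda$ and
\[
1\le\mu(s)/\alpha\le1+C(s/\Lambda)^q,\qquad s^q\mu^{p-1}\le C(s/\Lambda)^q\le\eta_1\qquad(\lambda\le s\le\sigma_0\Lambda).
\]
Apply the lemma again on $[\lambda,\sigma_1\Lambda]$ with $\eta=C\sigma_1^q$. This gives \eqref{start} with $V^0=G_s$ and $\nu=q$, and Proposition \ref{conv} applies.

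Let $p=p_F$ and fix a small $\eta$. As long as $\mu^{p-1}\le\eta$, the solution continues and
\[
s\mu'=\|D_su\|_p^p=(\|G\|_p^p+O(\eta))\mu^p,\qquad \|G\|_p^p=(4\pi)^{-1}p^{-N/2}.
\]
So $\mu^{p-1}$ reaches $\eta$ at a time $s_1<S_\ep$ with
\[
\log(s_1/\lambda)=(2\pi Np^{N/2}+O(\eta))(\alpha^{-2/N}-\eta^{-1}).
\]
At this time $\|u+au_s-\mu G_{s_1}\|_1\le C\eta\mu$. In Lemma \ref{test}, started at $s_1$, we therefore have $I(R)\ge\mu(s_1)/2$ for $R\ge Cs_1$. By \eqref{key}, $\log(S_\ep/s_1)\le C/\eta$. Also $\log\lambda=o(\alpha^{-2/N})$ by assumption. Let $\ep\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

Let $M>0$. For fixed $\lambda$ we have $\bu(\lambda)/\ep\to\bu^0(\lambda)$ and $\mu[u](\lambda)/\ep\to M$. By Lemma \ref{long} (i), $\bu^0(\lambda)\to M\bG$ as $\lambda\to\infty$. So Proposition \ref{mass} applies, with $\alpha\sim M\ep$, if $\lambda_\ep\to\infty$ slowly enough.

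From now on $M=0$ and $\gamma>2q/p$. By Lemma \ref{long}, $\|\bu^0(s)\|_{X_m}\le Cs^{-\beta}$, where $\beta$ can be chosen as follows:
\begin{itemize}
\item[(A)] $p\beta>q$, if $p>p_1$ (by part (i)), or if $p\le p_1$ and $d=0$ (by part (ii));
\item[(B)] $\beta=\frac12$ and $p\beta=q$, if $p=p_1$ and $d\ne0$;
\item[(C)] $\beta=\frac12$ and $p\beta<q$, if $p<p_1$ and $d\ne0$.
\end{itemize}
Put $z=u-\ep u^0$. Then $Pz=|u|^p$ with zero data, and $\mu:=\mu[u]=\mu[z]=\int_1^s\|u\|_p^p\,d\sigma$. Define the increasing functions
\[
\ell(s)=1+\int_1^s\sigma^{q-p\beta-1}d\sigma,\qquad \vartheta(s)=\big(\ep^p\ell(s)/\omega(s)\big)^{p-1}.
\]
We claim that for suitable $K,\vartheta_0>0$,
\begin{equation}\label{z}
\vartheta(s)\le\vartheta_0\quad\Longrightarrow\quad S_\ep>s\ \text{ and }\ \|\bz(s)\|_{X_m}\le K\ep^p\ell(s).
\end{equation}
Indeed, if the last bound holds on $[1,s]$, then \eqref{GN} gives
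\begin{equation}\label{F}
\sigma\|D_\sigma|u|^p\|_{0,m}\le C\ep^p\sigma^{q-p\beta}+CK^p\sigma^q(\ep^p\ell(s))^p\qquad(\sigma\le s).
\end{equation}
Note that $\sigma^{q-p\beta}\le C\ell(s)$, and that $s^q$ and $\int_1^s\sigma^{q-1}d\sigma$ are at most $\omega(s)^{1-p}$. So both \eqref{F} and $\mu(s)$ are at most $C\ep^p\ell(s)(1+K^p\vartheta(s))$. By \eqref{r}, $\|\bz(s)\|_{X_m}$ has a bound of the same form, with $C$ independent of $K$. Taking $K=4C$ and $\vartheta_0=K^{-p}$ proves \eqref{z} by continuity.

\emph{Cases (A) and (B).} In case (A), take $\lambda=\ep^{-\nu}$ with $\nu\beta>p-1$ and $\nu\theta<p$. This is possible because $p\beta>q$. In case (B), take $\lambda=\ep^{-2(p-1)}|\log\ep|^{-1}$. Then $\ell(\lambda)\asymp|\log\ep|$, $\vartheta(\lambda)\asymp|\log\ep|^{p/2-1}$ and $\ep\lambda^{-1/2}=\ep^p|\log\ep|^{1/2}$. In both cases
\[
\vartheta(\lambda)\to0,\qquad \|\ep\bu^0(\lambda)\|_{X_m}=o(\ep^p\ell(\lambda)).
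\]
By \eqref{r} and \eqref{F}, for some $\beta_0>0$,
\[
\frac{\|\bz(\lambda)-\mu(\lambda)\bG\|_{X_m}}{\ep^p\ell(\lambda)}\le C\sup_{1\le\sigma\le\lambda}\Big(\frac\sigma\lambda\Big)^{\beta_0}\Big(\frac{\sigma^{q-p\beta}}{\ell(\lambda)}+\vartheta(\lambda)+\kappa(\sigma)\Big)\to0 .
\]
It remains to compute $\mu(\lambda)$. Recall that $\|\phi\|_p^p=s^{q-1}\|D_s\phi\|_p^p$. By \eqref{z},
\[
\int_1^\lambda\|z\|_p^p\,ds\le C\ep^p\ell(\lambda)\vartheta(\lambda)=o(\ep^p\ell(\lambda)).
\]
In case (A), $\int_1^\lambda\|u^0\|_p^p\,ds\to J$, since $ds=\Phi\,dt$. Here $J<\infty$ because $p\beta>q$, and $J>0$ because $u^0\not\equiv0$. In case (B), Lemma \ref{long} (ii) gives
\[
\int_1^\lambda\|u^0\|_p^p\,ds\sim\|d\cdot\nabla G\|_p^p\log\lambda\sim\frac2{N+1}\|d\cdot\nabla G\|_p^p\,|\log\ep| .
\]
The triangle inequality in $L^p(\R^N\times(1,\lambda))$ now gives $\mu(\lambda)\sim\alpha_\ep\asymp\ep^p\ell(\lambda)$. All the hypotheses of Proposition \ref{mass} hold, and (ii) follows.

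\emph{Case (C).} After a rotation, $d=(|d|,0,\dots,0)$. Put $\Lambda=(\ep|d|)^{-1/(\theta-1/2)}$. Here $\ell(s)\asymp s^{q-p/2}$ and $\theta+q=p\theta$. Hence $\vartheta(\sigma\Lambda)\le C\sigma^{p(p-1)(\theta-1/2)}$, which is at most $\vartheta_0$ for $\sigma\le\sigma_0$, say. By \eqref{z}, $S_\ep>\sigma_0\Lambda$ and
\[
\Lambda^\theta\|\bz(\sigma\Lambda)\|_{X_m}\le C\sigma^{q-p/2}\qquad(\Lambda^{-1}\le\sigma\le\sigma_0).
\]
By Lemma \ref{long} (ii), $\ep\Lambda^\theta\bu^0(\sigma\Lambda)\to(-\sigma^{-1/2}\pa_1G,0)$ locally uniformly in $\sigma>0$. So \eqref{start} holds with $V^0=-\pa_1G_s$ and $\nu=q-p/2>0$. Proposition \ref{conv} gives (i). \qed

\end{document}
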